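# A Short Proof of Optimal Three-Sided Range Reporting in the I/O Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

In *three-sided range reporting* in rank space, we store $n$ points of the grid $[n]\times[n]$ so that the points in a query rectangle $[x_1,x_2]\times(-\infty,y]$ can be listed. Larsen and Pagh proved that linear space and $O(1+k/B)$ I/Os per query suffice, where $k$ is the number of points listed and $B$ is the block size. Their proof has three levels of structures, two regimes for $B$, and uses priority search trees, fusion trees, partial persistence and tabulation.

We give a short, self-contained proof of the same theorem. It uses one binary tree, the shallow cutting of Jørgensen and Larsen, and a three-step recursion that reads at most $3+2k/B$ of its nodes. The argument is the same for every $B$. Input points are only copied and compared, so the bounds also hold when points are indivisible, which answers a question of Larsen and Pagh.

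# 1 Introduction

Suppose a search engine must list the documents containing a word with a given prefix. The matching words form an interval of the sorted vocabulary, and each document should be listed once, however many of these words it contains. This is one-dimensional *colored* range reporting. It reduces to listing the points of a planar set that lie in a rectangle open from below [10].

In internal memory the latter problem has a textbook solution [8, 13]. Find the lowest point in the $x$-range and stop if it is too high. Otherwise report it and recurse on both sides. On disk this costs one random access per point, whereas we can afford only one per $B$ points. Larsen and Pagh [12] overcame this with a considerably more involved construction. We show that the textbook recursion works once it is run on a suitable tree.

## 1.1 Model of Computation

We use the I/O model [1] with the conventions of [12]. A word has $\Theta(\lg n)$ bits, and one I/O transfers a block of $B\ge 1$ consecutive words between disk and main memory. Only I/Os are charged, and space is counted in words. We need $O(B)$ words of main memory and assume no relation between $B$ and $n$.

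**The indivisibility assumption.** Under this assumption, input points are atomic records. They may be copied and their coordinates compared, but they may not be broken into bits or re-encoded. Arrays and indirect addressing remain available, as in [14]. The structure in [12] drops the assumption, and its authors ask whether this is necessary.

## 1.2 Our contributions

In Section 2 we reprove the main theorem of [12] in full. Each node of our tree stores the $2B$ lowest points in its $x$-range, and the range is cut at the median of *those points*. For any query height $y$, one of two things then happens at a node. Either its list contains all points of its range up to height $y$, or each of its children contains at least $B$ such points. In the first case we stop. In the second we recurse, and a child lying inside the query range pays for itself with output.

The tree may be very unbalanced. To skip long paths that produce no output, each call first jumps to the smallest node containing its part of the query. A jump is an ordinary lowest common ancestor query. There are only $O(1+k/B)$ jumps, so the structure supporting them need not be blocked at all.

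Thus no base structure for small inputs is needed, and no predecessor search, persistence or case distinction on $B$. We include the few lines that implement the jumps, so the proof depends on no outside result. Section 3 recalls the consequence for colored reporting.

**Notation.** We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. Intervals of indices are sets of consecutive integers, and $|I|$ is the number of indices in $I$.

## 1.3 Related work

Arge, Samoladas and Vitter [3] answer three-sided queries in $O(\lg_B n+k/B)$ I/Os with linear space. In rank space, Nekrich [14] reduced the first term to any fixed iterate of $\lg_B n$, or to a constant with $O(n\lg_B^2 n)$ space. Larsen and Pagh [12] made both bounds optimal at once, and we know of no other proof of their theorem. The later colored reporting structure of Nekrich and Vitter [15] uses it as a subroutine.

Our ingredients are known. The tree is the shallow cutting that Jørgensen and Larsen [11] introduced for range selection, with its parameter set to $B$. It is usually defined by a sweep (see also [5]), and we define it top-down. The closest uses of it are by Chan and Wilkinson [6] and Grossi et al. [9], who locate in constant time a cell holding the lowest few points of a range. The latter do so by ancestor queries in the tree of slabs. Those lookups serve queries whose size is bounded by the parameter of the cutting.

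Our recursion is modeled on reporting with Cartesian trees and range minima [8, 13], and charging work to output is Chazelle's filtering search [7]. What we add is the observation that this recursion, run on a single cutting, handles every output size with the optimal number of I/Os.

# 2 Three-Sided Orthogonal Range Reporting

Number the points $1,\dots,n$ by $x$-coordinate, breaking ties arbitrarily, and identify each point with its index. When we select the lowest points of a set, ties in the $y$-coordinate are broken by index. Section 2.1 sets up two known tools, and Section 2.2 proves the theorem.

## 2.1 Preliminaries

**The Slab Tree.** The nodes of this binary tree [11] are intervals of indices, and the root is $[1,n]$. Each node $I$ has a list $L(I)$ of points.

- If $|I|\le 2B$, then $I$ is a leaf and $L(I)$ consists of all points of $I$.
- Otherwise $L(I)$ consists of the $2B$ lowest points of $I$. We cut $I$ into two intervals, each containing exactly $B$ points of $L(I)$. These are the children of $I$.

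The points of $L(I)$ are *not* removed from the children, so a point may occur in many lists.

The tree and its lists nevertheless take $O(n)$ words. This is clear if the root is a leaf. Otherwise the leaves are disjoint and each has at least $B$ points. There are then fewer than $2n/B$ nodes, each taking $O(B)$ words.

**Finding Covers.** For a nonempty interval $J\subseteq[1,n]$, let $\mathrm{cover}(J)$ be the smallest node containing $J$. This is the lowest common ancestor of the leaves containing the two ends of $J$, so it can be found with $O(1)$ word accesses in linear space [4]. For completeness we give the standard construction, following [2, 4].

Store $\mathrm{cover}([t,t])$ for every $t$. For $t<n$, store also $v_t=\mathrm{cover}([t,t+1])$ and $A[t]=|v_t|$. Let $i<j$ and $I=\mathrm{cover}([i,j])$. All of $v_i,\dots,v_{j-1}$ are contained in $I$, and at least one equals $I$. Indeed, if $I$ is a leaf they all do, and otherwise the cut of $I$ separates two indices $t,t+1\in[i,j]$. It therefore suffices to find the position of a maximum of $A[i..j-1]$.

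Let $w=\lceil\frac12\lg n\rceil$ and divide $A$ into groups of $w$ consecutive entries. We keep two tables.

1. For each position $s$, a $w$-bit mask marks the positions $t\in[s,s+w-1]$ where $A[t]$ exceeds every entry of $A[s..t-1]$. For a range that starts at $s$ and has length at most $w$, the last marked position in the range holds a maximum.
2. For each run of consecutive groups whose number is a power of two, we store the position of a maximum in the run.

The tables take $O(n+(n/w)\lg n)=O(n)$ words. Every range is a union of at most two ranges of length at most $w$ and at most two stored runs, which may overlap. Comparing these four or fewer candidates gives a maximum. Charging a whole I/O for every word accessed, we get:

**Lemma 1** *The slab tree and its lists can be stored in $O(n)$ words so that $\mathrm{cover}(J)$ is found in $O(1)$ I/Os for any nonempty interval $J$.*

## 2.2 Data Structure

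**The Data Structure.** We store the slab tree as in Lemma 1. The record of a node $I$ holds its endpoints and a copy of each point of $L(I)$, with coordinates and index. It occupies $O(B)$ consecutive words and can thus be read in $O(1)$ I/Os. We also store, for $x=0,\dots,n$, the number $r[x]$ of points with $x$-coordinate at most $x$.

**Query Algorithm.** Consider a query $[x_1,x_2]\times(-\infty,y]$ with $x_1,x_2\in[n]$. Call a point *low* if its $y$-coordinate is at most $y$. We must report the low points of the index interval
$$Q=\bigl[\,r[x_1-1]+1,\ r[x_2]\,\bigr],$$
which we may assume is nonempty.

Call a node $I$ *full* if it is not a leaf and all points of $L(I)$ are low. This can be tested by reading the record of $I$. We use two properties.

**(a)** *If $I$ is not full, then $L(I)$ contains every low point of $I$.* For a leaf this is immediate. Otherwise some point of $L(I)$ is not low, and every point of $I$ outside $L(I)$ is at least as high.

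**(b)** *If $I$ is full, then each child of $I$ contains at least $B$ low points.* This holds because each child contains $B$ points of $L(I)$.

The following procedure takes a node $U$ that meets $Q$ and reports the low points of $Q\cap U$. We call it on the root.

> **Visit**$(U)$:
> 1. Find $I=\mathrm{cover}(Q\cap U)$ and read its record.
> 2. If $I$ is full, call Visit on its left child and then on its right child.
> 3. Otherwise, report the low points of $L(I)$ that lie in $Q$.

**Analysis.** Since $Q\cap U\subseteq I\subseteq U$, we have $Q\cap I=Q\cap U$. In step 2, the minimality of $I$ means that neither child contains all of this set. Hence both children meet $Q$, and the two calls split $Q\cap U$ into two nonempty parts. In particular, the recursion terminates.

Call an invocation *final* if it executes step 3. The sets $Q\cap U$ of the final calls partition $Q$. By (a), each final call reports exactly the low points of its part. Every point in the query rectangle is therefore reported exactly once, and nothing else is reported.

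To count the calls, note that at most two final calls have a node $U$ containing an endpoint of $Q$. In any other final call, $U$ is an interval that meets $Q$ and avoids both its endpoints, so $U\subseteq Q$. This $U$ is not the root, so it is a child of a full node, and by (b) the call reports at least $B$ points. Hence there are at most $2+k/B$ final calls.

Every other call makes exactly two recursive calls, so there are at most $3+2k/B$ calls in all. Each costs $O(1)$ I/Os, as does computing $Q$. The space is $O(n)$ by Lemma 1. This proves the theorem of Larsen and Pagh:

**Theorem 1** *For every $B\ge1$, any $n$ points of $[n]\times[n]$ can be stored in $O(n)$ words so that the $k$ points in a rectangle $[x_1,x_2]\times(-\infty,y]$ are reported in $O(1+k/B)$ I/Os in the worst case.*

## 2.3 Remarks on the Model

**Working memory.** Keeping the recursion stack on disk costs $O(1)$ I/Os per call, which is within the bound. If the disk is read-only, we can do without a stack. Suppose a final call has just handled a part of $Q$ ending at index $e$. If $Q$ also ends at $e$, we are done. Otherwise the next call is on the right child of the node whose cut separates $e$ from $e+1$. That child is the largest node starting at $e+1$, and an array of $n$ pointers supplies it in one I/O.

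**Indivisibility.** The structure only copies points and compares their coordinates. In particular, the $y$-coordinates may come from any totally ordered set. Theorem 1 therefore holds for indivisible points.

Bits are inspected only in the auxiliary index of Lemma 1, and even this can be avoided. Replace each mask by a pointer to a table of its $w$ answers, shared among equal masks. These tables take $O(2^w w)=O(\sqrt n\lg n)$ words. Tabulate also the group of each position, the group boundaries, and the required logarithms and powers of two, in $O(n)$ words. A query then uses only comparisons, indirect addressing, and addition and subtraction of indices.

# 3 Colored range reporting

We recall how the reduction of Gupta, Janardan and Smid [10] applies, as in [12]. Let $C_1,\dots,C_m$ be nonempty sets of colors of total size $n$, where a color fits in a word. Concatenate them into a sequence $c_1,\dots,c_n$, and record where each set starts and ends. Let $\pi(t)$ be the last position before $t$ with color $c_t$, or $0$ if there is none. Apply Theorem 1 to the points $(t,\pi(t)+1)$, storing $c_t$ with every copy of the $t$-th point.

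Suppose $C_a,\dots,C_b$ occupy positions $i,\dots,j$. A position $t\in[i,j]$ is the first occurrence of its color in this interval exactly when $\pi(t)<i$. The query $[i,j]\times(-\infty,i]$ thus returns one point for each color, and we recover the second theorem of [12]:

**Theorem 2** *The sets $C_1,\dots,C_m$ can be stored in $O(n)$ words so that, given $a\le b$, the $k$ colors of $C_a\cup\dots\cup C_b$ are listed without repetition in $O(1+k/B)$ I/Os.*

# 4 Open problems

Like the theorem of [12], our result is static. The slab tree is sensitive to updates, since one new low point can move the cut at the root and many cuts below it. Is there an equally simple structure that also supports efficient changes to the $y$-coordinates? Our analysis leaves some slack, as it only needs each child to receive a constant fraction of its parent's list.

# References

[1] A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. *Communications of the ACM* 31(9), 1988.

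[2] S. Alstrup, C. Gavoille, H. Kaplan and T. Rauhe. Nearest common ancestors: a survey and a new distributed algorithm. *SPAA*, 2002.

[3] L. Arge, V. Samoladas and J. S. Vitter. On two-dimensional indexability and optimal range search indexing. *PODS*, 1999.

[4] M. A. Bender and M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.

[5] T. M. Chan and S. Har-Peled. Smallest $k$-enclosing rectangle revisited. arXiv:1903.06785, 2019.

[6] T. M. Chan and B. T. Wilkinson. Adaptive and approximate orthogonal range counting. *SODA*, 2013.

[7] B. Chazelle. Filtering search: a new approach to query-answering. *SIAM Journal on Computing* 15(3), 1986.

[8] H. N. Gabow, J. L. Bentley and R. E. Tarjan. Scaling and related techniques for geometry problems. *STOC*, 1984.

[9] R. Grossi, J. Iacono, G. Navarro, R. Raman and S. R. Satti. Asymptotically optimal encodings of range data structures for selection and top-$k$ queries. *ACM Transactions on Algorithms* 13(2), 2017.

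[10] P. Gupta, R. Janardan and M. Smid. Further results on generalized intersection searching problems: counting, reporting, and dynamization. *Journal of Algorithms* 19(2), 1995.

[11] A. G. Jørgensen and K. G. Larsen. Range selection and median: tight cell probe lower bounds and adaptive data structures. *SODA*, 2011.

[12] K. G. Larsen and R. Pagh. I/O-efficient data structures for colored range and prefix reporting. *SODA*, 2012. arXiv:1104.3084.

[13] S. Muthukrishnan. Efficient algorithms for document retrieval problems. *SODA*, 2002.

[14] Y. Nekrich. External memory range reporting on a grid. *ISAAC*, 2007.

[15] Y. Nekrich and J. S. Vitter. Optimal color range reporting in one dimension. *ESA*, 2013. arXiv:1306.5029.
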